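\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{Trees with tops are the only obstructions to normal spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pitz, conjectured by Halin, the connected graphs with a normal spanning tree are those all of whose minors have countable colouring number. We show that it suffices to test the minors that are trees with tops. This yields three explicit types of forbidden minors and answers three questions of Pitz. We also extend his theorem, together with its local version by Lorenz and Pitz, from $\aleph_0$ to every infinite cardinal.
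\end{abstract}

\maketitle

\section{Introduction}

\subsection{Halin's conjecture and trees with tops}

A rooted tree $T$ in a graph $G$ is \emph{normal} if every $T$-path in $G$ has comparable ends in the tree order. A graph has \emph{colouring number at most $\mu$} if its vertices can be well-ordered so that each has fewer than $\mu$ earlier neighbours; for $\mu=\aleph_0$ one speaks of \emph{countable colouring number}. Confirming a conjecture of Halin \cite{Halin}, Pitz \cite{PitzProof} proved that a connected graph has a normal spanning tree precisely when all its minors have countable colouring number.

We show that one very simple kind of minor decides the matter. A \emph{tree with tops} consists of a rooted graph-theoretic tree $R$ and further vertices, the \emph{tops}, such that the neighbourhood of each top is an infinite subset of some rooted ray of $R$. We call this the \emph{ray of} that top. Different tops may have the same ray.

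\begin{theorem}\label{thm_tops}
A connected graph has a normal spanning tree if and only if every tree with tops that is a minor of it has countable colouring number.
\end{theorem}

\subsection{The forbidden minors}

The trees with tops that matter can be listed. We write $\lambda^{<\omega}$ for the tree of finite sequences in $\lambda$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A ray with $\aleph_1$ tops.
\item\label{T2} The tree $\lambda^{<\omega}$ with $\lambda^+$ tops whose rays are distinct, where $\lambda$ is an infinite cardinal of countable cofinality.
\item\label{T3} The tree $\kappa^{<\omega}$ with one top for each $s\in S$, where $\kappa$ is regular and uncountable, $S\subset\kappa$ is a stationary set of limit ordinals, and the ray of the top for $s$ consists of the initial segments of a cofinal sequence $f_s\colon\N\to s$.
\end{enumerate}
A minor of $G$ is \emph{$U$-rooted} if each of its branch sets meets the set $U\subset V(G)$.

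\begin{theorem}\label{thm_list}
A set $U$ of vertices of a connected graph $G$ lies in a normal tree of $G$ if and only if no graph of type \ref{T1}, \ref{T2} or \ref{T3} is a $U$-rooted minor of $G$ with countable branch sets.
\end{theorem}

None of the three types can be omitted in ZFC, see Proposition~\ref{prop_needed}.

\subsection{Higher cardinals}

For a well-ordered set $W\subset V(G)$ and $w\in W$, let $W_{<w}$ be the set of elements of $W$ before $w$, and let $C_w$ be the component of $G-W_{<w}$ containing $w$. Call $W$ \emph{$\mu$-thin in $G$} if every $C_w$ has fewer than $\mu$ neighbours. A set $U$ is \emph{$\mu$-separable in $G$} if it is contained in a $\mu$-thin set, and $G$ is \emph{$\mu$-separable} if $V(G)$ is.

For $\mu=\aleph_0$ and $U=V(G)$ this is the \emph{countable separation number} of Bowler and Reich \cite{BR}, who showed that it characterises the existence of normal spanning trees. For a finite graph, the least such $\mu$ is its tree-width plus one, see \cite[Proposition~1.1]{HOQRS}. The notions of $T$-graph and normal tree order used next are recalled in Section~\ref{sec_prelim}.

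\begin{theorem}\label{thm_mu}
Let $\mu$ be an infinite cardinal. A set $U$ of vertices of a graph $G$ is $\mu$-separable in $G$ if and only if every $U$-rooted minor of $G$ has colouring number at most $\mu$.

It suffices to test minors with branch sets of size at most $\mu$. If $\mu$ is regular, it suffices to test those among them that are $T$-graphs for a tree $T$ of height $\mu+1$.
\end{theorem}

The first assertion thus covers all infinite cardinals, singular ones included. It does not extend to all finite $\mu$, as large grids show. For regular $\mu$ it can be phrased in terms of trees.

\begin{cor}\label{cor_order}
Let $\mu$ be an infinite regular cardinal. A connected graph has a normal tree order of height at most $\mu$ if and only if all its minors have colouring number at most $\mu$. This equivalence fails for every singular $\mu$.
\end{cor}

\subsection{Relation to earlier work}

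Diestel and Leader \cite{DL} proposed two classes of forbidden minors for normal spanning trees: the $(\aleph_0,\aleph_1)$-graphs and the Aronszajn tree-graphs. Here a \emph{$(\lambda,\lambda^+)$-graph} is a bipartite graph with sides of size $\lambda$ and $\lambda^+$ whose larger side has only vertices of infinite degree. Pitz \cite{PitzNew} refuted this proposal by means of the graphs of type \ref{T3}, which he denotes by $G_\kappa(S)$. In \cite{PitzProof} he obtained a correct list from the forbidden subgraphs for countable colouring number of Bowler, Carmesin, Komj\'ath and Reiher \cite{BCKR}. The graphs in that list carry no tree structure, and \cite[Problem~1]{PitzProof} asks whether the $(\lambda,\lambda^+)$-graphs together with some $T$-graphs would do.

Theorem~\ref{thm_list} shows that $T$-graphs of height $\omega+1$ suffice on their own. This height is least possible, since a $T$-graph of height at most $\omega$ has $T$ as a normal spanning tree. The theorem also shows that Aronszajn trees are not needed as obstructions.

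\begin{cor}\label{cor_aleph1}
Every connected graph of size $\aleph_1$ without a normal spanning tree, and in particular every Aronszajn tree-graph, has an $(\aleph_0,\aleph_1)$-graph or a graph $G_{\omega_1}(S)$ with $S$ stationary as a minor.
\end{cor}

This answers Problem~1 of \cite{PitzNew} in the negative and its Problem~2 in the affirmative.

The closest earlier result is due to Lorenz and Pitz \cite{LP}: a set $U$ in a connected graph lies in a normal tree if and only if all $U$-rooted minors have countable colouring number. Theorems~\ref{thm_list} and~\ref{thm_mu} each imply this. We use neither their theorem nor Pitz's, but we keep the plan of \cite{PitzProof,LP}, a cardinal induction along a chain of sets of small adhesion. Closing sets under maximal families of disjoint paths is an idea from \cite{RST,PitzQuick,LP}, and our singular case is the compactness argument of \cite{BCKR,PitzProof}, which goes back to Shelah \cite{Shelah}. The main new step is a two-colouring of the chain, in the proof of Lemma~\ref{lem_regular}. It finds an obstruction whose tops are attached to a graph that is itself $\mu$-separable.

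\subsection{Organisation of this paper}

Section~\ref{sec_prelim} fixes notation. Section~\ref{sec_thin} develops thin sets and states the result behind all our theorems, Theorem~\ref{thm_obstruction}. Section~\ref{sec_decomp} proves a decomposition lemma, from which Theorems~\ref{thm_obstruction} and~\ref{thm_mu} follow in Section~\ref{sec_main}. Section~\ref{sec_list} derives the list of forbidden minors, and Section~\ref{sec_problems} states what remains open.

\section{Preliminaries}\label{sec_prelim}

Our terminology is that of \cite{Diestel}. Throughout, $\mu$ is an infinite cardinal, and \emph{thin} and \emph{separable} mean $\mu$-thin and $\mu$-separable.

\subsection{Minors}

We write $F\preceq_U G$ if $F$ is a $U$-rooted minor of $G$ with branch sets of size at most $\mu$, and $F \preceq G$ if this holds with $U=V(G)$. Note that $F\preceq F'\preceq_U G$ implies $F\preceq_U G$. A \emph{$U$-component} of $G-X$ is a component that meets $U$.

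\subsection{Normal trees and $T$-graphs}

An \emph{order tree} is a partial order with a least element in which the set $\lceil t\rceil$ of elements $\leq t$ is well-ordered for every $t$. The \emph{height} of a node $t$ is the order type of $\lceil t\rceil\setminus\{t\}$, and the nodes of a given height form a \emph{level}. The \emph{height} of the tree is the supremum of the order types of its chains.

An order tree $T$ on $V(G)$ is a \emph{normal tree order} of $G$ if adjacent vertices are comparable. If moreover the lower neighbours of each $t$ are cofinal in $\lceil t\rceil\setminus\{t\}$, then $G$ is a \emph{$T$-graph} \cite{BD}. A tree with at least one top is a $T$-graph for a tree $T$ of height $\omega+1$.

If $T$ is a normal tree in $G$, then incomparable $x,y\in T$ are separated in $G$ by $\lceil x\rceil\cap\lceil y\rceil$, and the neighbours of any component of $G-T$ form a chain \cite[\S1.5]{Diestel}.

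\subsection{Stationary sets}

Let $\theta$ be regular and uncountable. A \emph{$\theta$-chain} is a continuous, $\subset$-increasing sequence $(A_\alpha)_{\alpha<\theta}$ of sets of size less than $\theta$; repetitions are allowed. The following are standard forms of the diagonal intersection lemma and of Fodor's lemma, see \cite[\S III.6]{Kunen}.

\begin{lemma}\label{lem_club}
Let $(A_\alpha)_{\alpha<\theta}$ be a $\theta$-chain with union $A$.
\begin{enumerate}
\item If a club $C_e\subset\theta$ is given for each finite $e\subset A$, then there is a club of $\alpha$ such that $\alpha\in C_e$ for all finite $e\subset A_\alpha$.
\item If $S\subset\theta$ is stationary and $a_\alpha\in A_\alpha$ for all $\alpha\in S$, then $\alpha\mapsto a_\alpha$ is constant on a stationary set.
\item Every $\theta$-chain with union $A$ agrees with $(A_\alpha)_{\alpha<\theta}$ on a club.
\end{enumerate}
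\end{lemma}

\section{Thin sets and obstructions}\label{sec_thin}

\subsection{Thin sets, minors and normal trees}

Since $N(C_w)\subset W_{<w}$, every set well-ordered in type at most $\mu$ is thin. Restricting the well-order shows that subgraphs of separable graphs are separable.

\begin{lemma}\label{lem_easy}
If $U$ is separable in $G$, then every $U$-rooted minor of $G$ has colouring number at most $\mu$.
\end{lemma}

\begin{proof}
Let $W\supseteq U$ be thin, and order the branch sets by their least elements in $W$. A branch set $B$ whose least element in $W$ is $w$ lies in $C_w$. An earlier branch set adjacent to $B$ is connected, meets $C_w\cup N(C_w)$, and is not contained in $C_w$. Hence it meets $N(C_w)$, and there are fewer than $\mu$ such branch sets.
\end{proof}

The spanning case of the next lemma is due to Bowler and Reich \cite{BR}.

\begin{lemma}\label{lem_normal}
A set $U$ of vertices of a connected graph $G$ lies in a normal tree if and only if it is $\aleph_0$-separable in $G$.
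\end{lemma}

\begin{proof}
Let $T$ be a normal tree, well-ordered level by level. For $w\in T$, the component of $G-(\lceil w\rceil\setminus\{w\})$ containing $w$ meets $T$ only in $w$ and vertices above $w$. So it equals $C_w$, and $N(C_w)$ is finite.

Conversely, let $W\supseteq U$ be $\aleph_0$-thin. We build normal trees $T_0\subset T_1\subset\cdots$ such that all components of $G-T_n$ have finite neighbourhoods, starting from a single vertex. For each $W$-component $D$ of $G-T_n$, add to $T_n$ a path from the highest vertex of $N(D)$ through $D$ to the least element of $W\cap D$. This path forms a finite chain together with $N(D)$, so the resulting tree $T_{n+1}$ is as required. The union $T$ of the $T_n$ is normal.

Suppose that $w$ is the least element of $W\setminus V(T)$. The finite set $N(C_w)\subset W_{<w}$ lies in some $T_n$. Then the component $D$ of $G-T_n$ containing $w$ lies in $C_w$. So $w$ is the least element of $W\cap D$, and $w\in T_{n+1}$, a contradiction.
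\end{proof}

For larger $\mu$ we use the normal partition trees of Brochet and Diestel \cite{BD}, with a choice of parts that controls the height.

\begin{lemma}\label{lem_partition}
Let $\mu$ be regular and let $G$ be connected and separable. Then there are an order tree $T$ of height at most $\mu$ and a partition $(V_t)_{t\in T}$ of $V(G)$ into connected sets of size less than $\mu$ whose contraction yields a $T$-graph.
\end{lemma}

\begin{proof}
Fix a thin well-order of $V(G)$. We define the levels $\xi<\mu$ of $T$ recursively. Let $Y_\xi$ be the union of the parts on levels below $\xi$. Level $\xi$ has one node $t$ for each component $D_t$ of $G-Y_\xi$, and $t$ lies above those nodes $s$ on earlier levels for which $D_t\subset D_s$. Let $V_t\subset D_t$ be a connected set of size less than $\mu$ that contains the least vertex of $D_t$ and has a neighbour in every $V_s$ with $s<t$ in which $D_t$ has a neighbour.

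If $s$ is on an earlier level than $t$ and $D_t$ has a neighbour in $V_s$, then $D_t\subset D_s$, so $s<t$. Parts on the same level are not adjacent. Given $s<t$, the set $D_t$ is a proper subset of the connected set $D_s$. So it has a neighbour in $D_s$, and this lies in some $V_{s'}$ with $s\leq s'<t$. Hence contracting the parts yields a $T$-graph.

Suppose that $w$ is the least vertex in no part. By regularity, $N(C_w)\subset Y_\xi$ for some $\xi<\mu$. Then the component $D_t$ of $G-Y_\xi$ containing $w$ lies in $C_w$, so $w\in V_t$, a contradiction.
\end{proof}

\subsection{Restricting and gluing thin sets}

The first lemma is an analogue of the transfer of normal trees along well-connected adhesion sets in \cite{LP}.

\begin{lemma}\label{lem_restrict}
Let $X\subset V(G)$ and $G[X]\subset G'\subset G$. Suppose that any two neighbours of a component of $G-X$ are adjacent, or are joined by $\mu$ independent paths in $G'$. If $W$ is thin in $G'$, then $W\cap X$ is thin in $G$.
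\end{lemma}

\begin{proof}
Let $w\in W\cap X$, let $C$ be the component of $G'-W_{<w}$ containing $w$, and put $M=N_{G'}(C)$. Then $|M|<\mu$. Let $y$ be a neighbour of the component of $G-(W_{<w}\cap X)$ containing $w$. We show that $y\in M$.

Take a $w$--$y$ path in $G$ that meets $W_{<w}\cap X$ only in $y$, and let $w=x_0,\dots,x_n=y$ be its vertices in $X$, in order. Consecutive ones are adjacent or joined by $\mu$ independent paths in $G'$. So $x_k\in C$ implies $x_{k+1}\in C\cup M$. As $M\subset W_{<w}$, we have $x_k\notin M$ for $k<n$. Hence $x_{n-1}\in C$, and since $y\notin C$ we get $y\in M$.
\end{proof}

\begin{defn}[Tight sets]
Given $G$ and $U$, a set $X\subset V(G)$ is \emph{tight} if every $U$-component of $G-X$ has fewer than $\mu$ neighbours.
\end{defn}

\begin{lemma}[Gluing lemma]\label{lem_glue}
Let $\sigma$ be a limit ordinal, and let $(X_i)_{i<\sigma}$ be a continuous increasing sequence of tight sets with $X_0=\emptyset$ whose union includes $U$. Suppose that each $X_{i+1}$ has a subset $W_i$ that is thin in $G$ and includes both $U\cap X_{i+1}$ and the neighbourhood of every $U$-component of $G-X_{i+1}$. Then $U$ is separable in $G$.
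\end{lemma}

\begin{proof}
Let $W_i'$ consist of the vertices of $W_i$ that lie in $U$-components of $G-X_i$. The union $W$ of these disjoint sets includes $U$. Order it first by $i$, and then by the order of $W_i$.

Let $w\in W_i'$, and let $D$ be the component of $G-X_i$ containing $w$. We claim that $N(D)\subset W_{<w}$. Indeed, each $x\in N(D)$ lies in $X_{j+1}\setminus X_j$ for some $j<i$. It is a neighbour of the $U$-component of $G-X_{j+1}$ that includes $D$, so $x\in W_j$. It also lies in the $U$-component of $G-X_j$ that includes $D$, so $x\in W'_j$.

Hence the component $C'$ of $G-W_{<w}$ containing $w$ lies in $D$. Inside $D$, the sets $W_{<w}$ and $(W_i)_{<w}$ coincide. So if $C$ is the component of $G-(W_i)_{<w}$ containing $w$, then $C'\subset C$ and $N(C')\subset N(D)\cup N(C)$. This set has size less than $\mu$.
\end{proof}

\subsection{Obstructions}

\begin{defn}[Ladder graphs and obstructions]
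Let $\theta>\mu$ be regular, let $S\subset\theta$ be stationary, and let $(A_\alpha)_{\alpha<\theta}$ be a $\theta$-chain with union $A$. A \emph{ladder graph} consists of a graph on $A$, its \emph{base}, and further vertices $b_\alpha$ for $\alpha\in S$, its \emph{tops}, such that $N(b_\alpha)$ is a subset of $A_\alpha$ of size $\mu$. It is an \emph{obstruction} if its base is separable and every $N(b_\alpha)$ is a clique.
\end{defn}

For $\mu=\aleph_0$, the graphs of types \ref{T1}--\ref{T3} are ladder graphs. For the first two types take a constant chain, and for the third take $A_\alpha=\alpha^{<\omega}$. The next lemma is essentially the easy direction of the main result of \cite{BCKR}.

\begin{lemma}\label{lem_ladder}
Every ladder graph has colouring number greater than $\mu$.
\end{lemma}

\begin{proof}
Suppose that some well-order gives each vertex fewer than $\mu$ earlier neighbours. For each $a\in A$, the set of $\beta$ such that $b_\beta$ is an earlier neighbour of $a$ is bounded in $\theta$. By Lemma~\ref{lem_club}(1), some $\alpha\in S$ exceeds these bounds for all $a\in A_\alpha$. Then all $\mu$ neighbours of $b_\alpha$ precede it, a contradiction.
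\end{proof}

All our results will be derived from the following theorem.

\begin{theorem}\label{thm_obstruction}
If $U$ is not separable in $G$, then $F\preceq_U G$ for some obstruction $F$.
\end{theorem}

\section{Decomposing graphs into tight sets}\label{sec_decomp}

\subsection{Statement of the decomposition lemma}

We prove Theorem~\ref{thm_obstruction} by induction on $|U|$. Throughout this section we fix $G$ and $U$ with $\kappa=|U|>\mu$, and assume:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Theorem~\ref{thm_obstruction} holds for all graphs $G'$ and all $U'\subset V(G')$ with $|U'|<\kappa$.
\item\label{H2} There is no obstruction $F$ with $F\preceq_U G$.
\end{enumerate}

\begin{defn}[Links and closed sets]
Let $Z\subset V(G)$, and let $x,y$ be vertices of $G$, possibly equal. A \emph{$Z$-link for $x,y$} is a finite connected set in $G-\{x,y\}$ that meets $Z$ and has both $x$ and $y$ as neighbours. For each $Z\in\{U,V(G)\}$ and all $x,y$, fix a maximal family $\mathcal L_Z(x,y)$ of disjoint $Z$-links for $x,y$. A set $X\subset V(G)$ is \emph{$\theta$-closed} if, for all $x,y\in X$, it includes the union of each of these two families that has fewer than $\theta$ members.
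\end{defn}

Let $\theta$ be regular and uncountable. Closing off in $\omega$ steps shows that every set of size less than $\theta$ lies in a $\theta$-closed set of size less than $\theta$. Increasing unions of $\theta$-closed sets are $\theta$-closed, and $\theta$-closed sets are $\theta'$-closed for all $\theta'\leq\theta$.

\begin{lemma}\label{lem_links}
Let $X$ be $\theta$-closed, let $Z\in\{U,V(G)\}$, and let $D$ be a $Z$-component of $G-X$. Then there are $\theta$ disjoint $Z$-links for any $x,y\in N(D)$.
\end{lemma}

\begin{proof}
The component $D$ includes a $Z$-link for $x,y$. By maximality, this link meets a member of $\mathcal L_Z(x,y)$. So $X$ does not include that member, and $|\mathcal L_Z(x,y)|\geq\theta$.
\end{proof}

\begin{lemma}[Decomposition lemma]\label{lem_decomp}
There is a continuous increasing sequence $(X_i)_{i<\cf(\kappa)}$ of $\mu^+$-closed tight sets of size less than $\kappa$, with $X_0=\emptyset$, whose union includes $U$.
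\end{lemma}

\subsection{The linking graph}

In this subsection and the next, fix a regular cardinal $\theta$ with $\mu<\theta\leq\kappa$. The \emph{linking graph} $H$ has as vertices those $x\in V(G)$ for which there are $\theta$ disjoint $U$-links for $x,x$. Distinct $x,y$ are adjacent in $H$ if there are $\theta$ disjoint $U$-links for $x,y$. For $A\subset V(G)$ we abbreviate $H[A\cap V(H)]$ to $H[A]$.

\begin{remark}\label{rem_minor}
Let $J$ be a graph with $V(J)\subset V(G)$, oriented so that all out-degrees are at most $\mu$. Suppose that to every vertex and every edge $e$ of $J$ we have assigned a connected set $B_e$ in $G-V(J)$ of size at most $\mu$ that meets $U$ and has the one or two vertices of $e$ as neighbours. If these sets are disjoint, then $J\preceq_U G$. Indeed, as the branch set of $x$ take the union of $\{x\}$, of $B_x$, and of the sets $B_e$ for the edges $e$ leaving $x$.
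\end{remark}

\begin{lemma}\label{lem_small}
If $|A|<\theta$, then $H[A]$ is separable.
\end{lemma}

\begin{proof}
Otherwise \ref{H1} gives an obstruction $F\preceq H[A]$. Let $J\subset H[A]$ consist of a spanning tree of each branch set and one edge for each edge of $F$. Orient the edges of the base of $F$ towards their earlier ends in a thin well-order, and the other edges of $F$ away from the tops. Transfer this orientation to $J$, orienting the spanning trees arbitrarily. All out-degrees in $J$ are at most $\mu$.

As $J$ has fewer than $\theta$ vertices and edges, we can recursively choose disjoint $U$-links for all of them that avoid $V(J)$. By Remark~\ref{rem_minor} we have $F\preceq J\preceq_U G$, contrary to \ref{H2}.
\end{proof}

The next lemma constructs obstructions. A non-stationary set of the prospective tops is spent on creating the edges of the base.

\begin{lemma}\label{lem_realise}
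Let $(A_\alpha)_{\alpha<\theta}$ be a $\theta$-chain with union $A\subset V(G)$ such that $H[A]$ is separable. Let $S\subset\theta$, and let $(B_\alpha)_{\alpha\in S}$ be disjoint connected sets in $G-A$ of size at most $\mu$. Suppose that each $B_\alpha$ meets $U$ and has at least $\mu$ neighbours in $A_\alpha$. Then $S$ is not stationary.
\end{lemma}

\begin{proof}
Suppose that $S$ is stationary, and choose sets $L_\alpha\subset N(B_\alpha)\cap A_\alpha$ of size $\mu$. Call a set of one or two vertices of $A$ \emph{popular} if it lies in $L_\alpha$ for $\theta$ many $\alpha\in S$. Let $J$ be the graph whose vertices and edges are the popular singletons and pairs. As $B_\alpha$ includes a $U$-link for any $x,y\in L_\alpha$, we have $J\subset H[A]$. So $J$ is separable. Orient its edges towards their earlier ends in a thin well-order.

An unpopular set lies in $L_\alpha$ only for a bounded set of $\alpha$. So by Lemma~\ref{lem_club}(1) there is a club $C$ such that for $\alpha\in S\cap C$ all singletons and pairs in $L_\alpha$ are popular. For these $\alpha$, the set $L_\alpha$ is a clique in $J$.

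List the vertices and edges of $J$ as $e_0,e_1,\dots$ in order type at most $\theta$. Recursively choose $\beta_\xi\in S$ with $e_\xi\subset L_{\beta_\xi}$ and $\beta_\xi>\sup_{\zeta<\xi}\beta_\zeta$. The set $Q$ of all $\beta_\xi$ contains none of its limit points, so it is not stationary. Applying Remark~\ref{rem_minor} to the sets $B_{\beta_\xi}$ gives $J\preceq_U G$.

The sets $B_\alpha$ with $\alpha$ in the stationary set $(S\cap C)\setminus Q$ have not been used. They serve as branch sets for tops $b_\alpha$ with $N(b_\alpha)=L_\alpha$. This gives an obstruction $F\preceq_U G$ with base $J$ and chain $(A_\alpha\cap V(J))_{\alpha<\theta}$, contrary to \ref{H2}.
\end{proof}

\begin{lemma}\label{lem_shield}
Every set $X\subset V(G)$ of size less than $\theta$ has a superset $X^+$ of size less than $\theta$ such that, for all $X'\supseteq X^+$, every $U$-component of $G-X'$ has fewer than $\mu$ neighbours in $X$.
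\end{lemma}

\begin{proof}
Take a maximal family of disjoint connected sets in $G-X$ of size at most $\mu$ that meet $U$ and have at least $\mu$ neighbours in $X$. It has fewer than $\theta$ members, by Lemmas~\ref{lem_small} and~\ref{lem_realise} applied to the constant chain $A_\alpha=X$. Let $X^+$ be the union of $X$ and these members. A $U$-component of $G-X'$ with $\mu$ neighbours in $X$ would include a further such set, contradicting maximality.
\end{proof}

\subsection{Chains of regular length}

\begin{lemma}\label{lem_regular}
For every $Y\subset V(G)$ with $|Y|\leq\theta$ there is a $\theta$-chain of $\theta$-closed tight sets that starts with $\emptyset$ and whose union includes $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y=\{y_\alpha:\alpha<\theta\}$, possibly with repetitions. We construct a $\theta$-chain $(X_\alpha)_{\alpha<\theta}$ of $\theta$-closed sets, colouring each vertex red or blue when it enters the chain. Put $X_0=\emptyset$ and take unions at limits.

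Given $X_\alpha$, call a $U$-component of $G-X_\alpha$ \emph{heavy} if it has at least $\mu$ red neighbours. There are three cases.
\begin{itemize}
\item If there is a heavy component, put $\alpha$ into $S_1$. Inside one heavy component, choose a connected set $B_\alpha$ of size at most $\mu$ that meets $U$ and has $\mu$ red neighbours in $X_\alpha$.
\item If there is no heavy component but $X_\alpha$ is not tight, put $\alpha$ into $S_2$. Then some $U$-component has at least $\mu$ blue neighbours. Inside it, choose a connected set $B_\alpha$ of size at most $\mu$ that meets $U$ and has $\mu$ blue neighbours in $X_\alpha$.
\item If $X_\alpha$ is tight, let $B_\alpha=\emptyset$.
\end{itemize}
Let $X_{\alpha+1}$ be a $\theta$-closed set of size less than $\theta$ that includes $B_\alpha\cup\{y_\alpha\}$ and the set $X_\alpha^+$ from Lemma~\ref{lem_shield}. Colour a vertex of $X_{\alpha+1}\setminus X_\alpha$ blue if it lies in a heavy component of $G-X_\alpha$, and red otherwise.

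Let $A^1$ and $A^2$ be the sets of all red and of all blue vertices, respectively. The sets $B_\alpha$ are disjoint. They are blue for $\alpha\in S_1$ and red for $\alpha\in S_2$. Hence Lemma~\ref{lem_realise}, applied to the chain $(A^k\cap X_\alpha)_{\alpha<\theta}$, shows for $k=1,2$:
\begin{equation}\label{eq_key}
\text{if $H[A^k]$ is separable, then $S_k$ is not stationary.}
\end{equation}

\begin{claim}\label{clm_comp}
Let $K=H[A^k]$, and let $E$ be a component of $K-X_\alpha$. Then $E$ lies in a $U$-component $D$ of $G-X_\alpha$ with $N_K(E)\subset N_G(D)$, and $N_K(E)$ is a clique in $K$.
\end{claim}

Every vertex and every edge of $K$ has a $U$-link avoiding $X_\alpha$, because $|X_\alpha|<\theta$. This gives the first assertion. The second follows from it by Lemma~\ref{lem_links}.

\begin{claim}\label{clm_glue}
Let $K=H[A^k]$, and let $C\subset\theta$ be a club containing $0$. If for all $\alpha\in C$ every component of $K-X_\alpha$ has fewer than $\mu$ neighbours in $K$, then $K$ is separable.
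\end{claim}

By Lemma~\ref{lem_small}, each set $X_\alpha\cap V(K)$ has a well-order that is thin in the subgraph of $K$ it induces. By Claim~\ref{clm_comp} and Lemma~\ref{lem_restrict}, this well-order is thin in $K$. Now apply Lemma~\ref{lem_glue} to the graph $K$, the set $V(K)$ in place of $U$, and the sequence $(X_\alpha\cap V(K))_{\alpha\in C}$. This proves the claim.

\medskip\noindent\emph{The red graph $K=H[A^1]$ is separable.}
Let $\alpha<\theta$, let $E$ be a component of $K-X_\alpha$, and let $\beta$ be least such that $E$ meets $X_{\beta+1}$. Then $\beta\geq\alpha$ and $E$ avoids $X_\beta$, so $E$ is also a component of $K-X_\beta$. The $U$-component $D$ of $G-X_\beta$ given by Claim~\ref{clm_comp} contains a red vertex of $X_{\beta+1}\setminus X_\beta$. Hence $D$ is not heavy. As $N_K(E)$ consists of red neighbours of $D$, it has size less than $\mu$. So Claim~\ref{clm_glue} applies with $C=\theta$.

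By \eqref{eq_key}, there is a club $C$ that avoids $S_1$. We may assume that $0\in C$.

\medskip\noindent\emph{The blue graph $K=H[A^2]$ is separable.}
Let $\alpha\in C$, and let $E$ be a component of $K-X_\alpha$. Since $\alpha\notin S_1$, no vertex of $X_{\alpha+1}\setminus X_\alpha$ is blue. So $E$ is also a component of $K-X_{\alpha+1}$, and $N_K(E)\subset X_\alpha$. By Claim~\ref{clm_comp}, we have $N_K(E)\subset N_G(D)\cap X_\alpha$ for some $U$-component $D$ of $G-X_{\alpha+1}$. This set has size less than $\mu$, because $X_{\alpha+1}\supseteq X_\alpha^+$. So Claim~\ref{clm_glue} applies again.

\medskip
By \eqref{eq_key}, the set $S_2$ is not stationary either. The sets $X_\alpha$, for $\alpha$ in a club that contains $0$ and avoids $S_1\cup S_2$, form the desired chain.
\end{proof}

\subsection{Proof of the decomposition lemma}

\begin{proof}[Proof of Lemma~\ref{lem_decomp} for regular $\kappa$]
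Apply Lemma~\ref{lem_regular} with $\theta=\kappa$ and $Y=U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_decomp} for singular $\kappa$]
We adapt the argument of \cite[\S4]{BCKR} and \cite{PitzProof}. Write $U=\{u_\xi:\xi<\kappa\}$. Choose a continuous increasing sequence $(\kappa_i)_{i<\cf(\kappa)}$ of cardinals below $\kappa$ with supremum $\kappa$ and $\kappa_0\geq\mu^++\cf(\kappa)$. By Lemma~\ref{lem_regular} with $\theta=\kappa_i^+$, every set of at most $\kappa_i$ vertices lies in a $\mu^+$-closed tight set of size at most $\kappa_i$.

By recursion on $j<\mu^+$, and for fixed $j$ on $i<\cf(\kappa)$, we can therefore choose $\mu^+$-closed tight sets $X_{i,j}=\{x_{i,j}^\xi:\xi<\kappa_i\}$, listed with repetitions if necessary, such that $X_{i,j}$ contains
\begin{enumerate}
\item the vertices $u_\xi$ for $\xi<\kappa_i$,
\item all vertices of $X_{i',j}$ for $i'<i$, and
\item the vertices $x^\xi_{i',j'}$ for all $i'<\cf(\kappa)$, $j'<j$ and $\xi<\min(\kappa_i,\kappa_{i'})$.
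\end{enumerate}
Put $X_i=\bigcup_{j<\mu^+}X_{i,j}$. This union is increasing by (3), so $X_i$ is $\mu^+$-closed, and it has size at most $\kappa_i$. If a $U$-component $D$ of $G-X_i$ had $\mu$ neighbours, these would lie in a single $X_{i,j}$. They would then be neighbours of the $U$-component of $G-X_{i,j}$ that includes $D$, which is impossible. So $X_i$ is tight.

The sets $X_i$ cover $U$ by (1) and increase by (2). For a limit $\ell<\cf(\kappa)$ we have $\kappa_\ell=\sup_{i<\ell}\kappa_i$, so (3) gives $X_{\ell,j}\subset\bigcup_{i<\ell}X_{i,j+1}$. Hence the sequence is continuous. Finally, replace $X_0$ by $\emptyset$.
\end{proof}

\section{From tight sets to thin sets}\label{sec_main}

\subsection{Proof of Theorem~\ref{thm_obstruction}}

\begin{proof}
We use induction on $\kappa=|U|$. Sets of size at most $\mu$ are separable. So let $\kappa>\mu$, and assume \ref{H1} and \ref{H2}; we have to show that $U$ is separable. Take the sequence from Lemma~\ref{lem_decomp}, and let $X$ be one of its terms. Let $M$ be the union of the neighbourhoods of the $U$-components of $G-X$. By Lemma~\ref{lem_glue}, it suffices to find a thin subset of $X$ that includes $(U\cap X)\cup M$.

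If $|X|\leq\mu$, then $X$ itself will do. So let $|X|\geq\mu^+$. For each $x\in M$, Lemma~\ref{lem_links} provides $\mu^+$ disjoint $U$-links for $x,x$. Let $U'$ consist of $U\cap X$ and one vertex of $U$ from each of these links. Then $|U'|\leq|X|<\kappa$. Since $U'$-rooted minors are $U$-rooted, \ref{H1} and \ref{H2} give a set $W\supseteq U'$ that is thin in $G$.

Suppose that some $x\in M$ is not in $W$. Its links yield $\mu^+$ paths from $x$ to $W$ that are disjoint except for $x$ and meet $W$ only in their last vertices. One of these last vertices, $w$ say, is preceded by $\mu$ of the others. But $x\in C_w$, so these others all lie in $N(C_w)$, a contradiction. Hence $M\subset W$.

By Lemma~\ref{lem_links} with $Z=V(G)$, any two neighbours of a component of $G-X$ are joined by $\mu$ independent paths in $G$. By Lemma~\ref{lem_restrict} with $G'=G$, the set $W\cap X$ is thin in $G$, as required.
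\end{proof}

\begin{remark}\label{rem_connected}
The obstruction can be chosen with a connected base. Indeed, by Lemma~\ref{lem_club}(2) stationarily many tops have a common neighbour. Their neighbourhoods are cliques, so they all lie in one component of the base. Keep only this component and these tops.
\end{remark}

\subsection{Colouring numbers and normal tree orders}

\begin{proof}[Proof of Theorem~\ref{thm_mu}]
The forward implication is Lemma~\ref{lem_easy}. If $U$ is not separable, then Theorem~\ref{thm_obstruction} gives an obstruction $F\preceq_U G$, which has colouring number greater than $\mu$ by Lemma~\ref{lem_ladder}.

Now let $\mu$ be regular. Choose $F$ with a connected base, and contract the parts $V_t$, $t\in T$, that Lemma~\ref{lem_partition} provides for this base. By regularity, each clique $N(b_\alpha)$ meets $\mu$ many parts. Their nodes are pairwise comparable and have height less than $\mu$, so they are cofinal in a maximal chain of $T$ of order type $\mu$. Place $b_\alpha$ above this chain, incomparable with all other nodes. This turns the contraction of $F$ into a $T'$-graph for a tree $T'$ of height $\mu+1$. It is a ladder graph with respect to the sets $\{t:V_t\cap A_\alpha\neq\emptyset\}$, so its colouring number is greater than $\mu$.
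\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_order}]
Given a normal tree order of height at most $\mu$, well-order it level by level. Then $C_w$ contains only $w$ and vertices above $w$, and $N(C_w)\subset\lceil w\rceil$. So the graph is separable, and Lemma~\ref{lem_easy} applies. Conversely, let $\mu$ be regular and let all minors have colouring number at most $\mu$. By Theorem~\ref{thm_mu} we may apply Lemma~\ref{lem_partition}. Replacing each node $t$ by a well-ordered copy of $V_t$ gives a normal tree order, which has height at most $\mu$ by regularity.

For singular $\mu$, take a clique $K$ of size $\mu$, and for each $Z\subset K$ of size $\cf(\mu)$ add $\mu^+$ new vertices with neighbourhood $Z$. Listing first $K$ in order type $\mu$ and then the new vertices gives a thin well-order. So all minors have colouring number at most $\mu$. In a normal tree order of height at most $\mu$, the clique $K$ would be a chain of order type $\mu$, with a cofinal subset $Z$ of size $\cf(\mu)$. At most $\mu$ vertices lie below elements of $Z$. So some new vertex with neighbourhood $Z$ lies above all of $K$, a contradiction.
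\end{proof}

\section{The forbidden minors for normal trees}\label{sec_list}

In this section $\mu=\aleph_0$.

\subsection{Reducing an obstruction to one of the three types}

\begin{lemma}\label{lem_types}
Every obstruction has a minor of type \ref{T1}, \ref{T2} or \ref{T3} with countable branch sets.
\end{lemma}

\begin{proof}
By Remark~\ref{rem_connected} we may assume that the base is connected. By Lemma~\ref{lem_normal} it has a normal spanning tree $R$. Each $N(b_\alpha)$ is an infinite clique, hence an infinite chain in $R$, and so lies on a rooted ray. Deleting the edges of the base outside $R$ leaves a tree with tops. Replacing each $A_\alpha$ by its down-closure, we may assume that the ray of $b_\alpha$ lies in $A_\alpha$. Say that a down-closed subtree of $R$ \emph{carries} a top if it includes the ray of that top.

\medskip\noindent\emph{Case 1: some down-closed subtree carries more tops than it has nodes.}
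Choose one of least size $\lambda$, and keep only this subtree and $\lambda^+$ of the tops it carries. If uncountably many of them share a ray, we have found \ref{T1}. Otherwise we may assume that their rays are distinct. Delete every node that lies on the rays of at most $\lambda$ tops, together with these tops. At most $\lambda$ tops are lost. So every node of the remaining tree $R'$ lies on the rays of $\lambda^+$ remaining tops.

We have $\cf(\lambda)=\omega$. For otherwise, write $R'$ as an increasing union of $\cf(\lambda)$ down-closed subtrees of size less than $\lambda$. Every ray lies in one of them, so one of them carries $\lambda^+$ tops, contrary to the choice of $\lambda$.

Next, every node $t$ of $R'$ is the first vertex of an upward ray $P$ such that exactly $\lambda$ nodes outside $P$ have their parent on $P$. If $\lambda=\aleph_0$, this holds because distinct rays pass through every node, so that $P$ can be chosen through infinitely many nodes with at least two children. If $\lambda>\aleph_0$ and $\lambda'<\lambda$ is infinite, then above any node there is one with more than $\lambda'$ children. For otherwise the nodes comparable with it would form a subtree of size at most $\lambda'$ carrying $\lambda^+$ tops. As $\cf(\lambda)=\omega$, we can choose $P$ through nodes whose numbers of children have supremum $\lambda$.

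Partition $R'$ into such rays, starting one at the root and a new one at each node that lies outside the ray chosen for its parent. Contracting them turns $R'$ into a copy of $\lambda^{<\omega}$. Discard the at most $\lambda$ tops whose ray has a tail in one of the parts. The ray of any other top meets each part in a finite set, so this top keeps infinitely many neighbours on a ray of the contracted tree. The contracted ray determines the original one, which passes through the first vertices of its parts. So the rays stay distinct, and we have found \ref{T2}.

\medskip\noindent\emph{Case 2: there is no such subtree.}
Call a node \emph{rare} if the set of $\alpha\in S$ for which it lies on the ray of $b_\alpha$ is not stationary. By Lemma~\ref{lem_club}(1), there is a club $C$ of limit ordinals such that for $\alpha\in S\cap C$ the ray of $b_\alpha$ contains no rare node. Keep only these tops and the tree $R'$ of nodes that are not rare. Every node of $R'$ lies on the rays of $\theta$ remaining tops.

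Above any node of $R'$ there is one with $\theta$ children in $R'$. For otherwise, by regularity, the nodes comparable with it would form a subtree of size less than $\theta$ carrying $\theta$ tops. So we can partition $R'$, as in Case~1, into finite upward paths that each end in a node with $\theta$ children. Contracting them yields a tree that we identify with $\theta^{<\omega}$. Each remaining top $b_\alpha$ keeps infinitely many neighbours on a ray, given by a sequence $f_\alpha\colon\N\to\theta$.

By Lemma~\ref{lem_club}(3), for club many $\alpha$ the parts that meet $A_\alpha$ are exactly the nodes of $\alpha^{<\omega}$. For these $\alpha$, the sequence $f_\alpha$ takes its values in $\alpha$. If it were bounded below $\alpha$ for stationarily many $\alpha$, Fodor's lemma would give $\gamma<\theta$ such that $\theta$ of the rays lie in $\gamma^{<\omega}$. The union of the corresponding parts would be a subtree as in Case~1. So $f_\alpha$ is cofinal in $\alpha$ for stationarily many $\alpha$, and we have found \ref{T3}.
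\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_tops} and~\ref{thm_list}]
If $U$ lies in a normal tree, then all $U$-rooted minors have countable colouring number by Lemmas~\ref{lem_normal} and~\ref{lem_easy}. If it does not, then by Lemma~\ref{lem_normal}, Theorem~\ref{thm_obstruction} and Lemma~\ref{lem_types} some graph of type \ref{T1}, \ref{T2} or \ref{T3} is a $U$-rooted minor with countable branch sets. These graphs are trees with tops, and they have uncountable colouring number by Lemma~\ref{lem_ladder}. This proves Theorem~\ref{thm_list} and, for $U=V(G)$, Theorem~\ref{thm_tops}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_aleph1}]
The minor given by Theorem~\ref{thm_list} has size $\aleph_1$. If it is of type \ref{T1} or \ref{T2}, it has an $(\aleph_0,\aleph_1)$-subgraph. Otherwise it is a graph $G_{\omega_1}(S)$. Aronszajn tree-graphs have no normal spanning tree by \cite{DL}.
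\end{proof}

\subsection{All three types are needed}

\begin{prop}\label{prop_needed}
Each of the types \ref{T2} and \ref{T3} contains a graph with no minor of either of the other two types. Under the continuum hypothesis, so does \ref{T1}.
\end{prop}

\begin{proof}
By \cite[Theorem~3.1]{PitzNew}, a graph of type \ref{T3} with $\kappa=\omega_1$ has no $(\aleph_0,\aleph_1)$-minor. As it has size $\aleph_1$, it has no minor of type \ref{T1} or \ref{T2}.

Let $G$ be a countable tree with $\aleph_1$ tops. In any minor of $G$, all but countably many branch sets avoid the tree and are therefore single tops. In particular, the minor has a countable vertex cover, so it is not of type \ref{T3}.

If $G$ is of type \ref{T2}, then any two of its tops are separated by the finite intersection of their rays. In a minor of type \ref{T1}, two of the tops would have single tops of $G$ as branch sets, and no finite set of other vertices could separate these. So there is no such minor.

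For \ref{T1} we use an indivisible graph in the sense of \cite{DL}, see also \cite{BGP}. Under the continuum hypothesis, a recursion of length $\omega_1$ gives infinite sets $N_\xi\subset\N$, decreasing modulo finite sets, such that for every $Z\subset\N$ some $N_\xi$ is almost contained in $Z$ or in $\N\setminus Z$. Let $G$ be the ray on $\N$ with tops whose neighbourhoods are the $N_\xi$.

Suppose that $G$ has a minor of type \ref{T2}, necessarily with $\lambda=\aleph_0$. The rays of its tops are distinct, so its tree has incomparable nodes $s,t$ that each lie on the rays of uncountably many tops. Let $Z\subset\N$ consist of the vertices of the ray of $G$ that lie in branch sets of nodes above $s$. Then uncountably many $N_\xi$ meet $Z$ infinitely, and, because of $t$, uncountably many meet $\N\setminus Z$ infinitely. This contradicts the choice of the $N_\xi$.
\end{proof}

\section{Further problems}\label{sec_problems}

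For singular $\mu$, Theorem~\ref{thm_obstruction} still provides obstructions, but our conversion of them into $T$-graphs needs regularity. We have not been able to remove this assumption.

\begin{prob}
Does the last sentence of Theorem~\ref{thm_mu} hold for singular $\mu$?
\end{prob}

\begin{prob}
For uncountable regular $\mu$, is there a list of forbidden $T$-graphs of height $\mu+1$ as explicit as \ref{T1}--\ref{T3}?
\end{prob}

\end{document}
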